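# Strong local nondeterminism of self-similar stable fields: The threshold α = 1 and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the indices α for which every isotropic, self-similar, symmetric α-stable random field with stationary increments is strongly locally nondeterministic, linear fields excepted. This happens exactly when α ≥ 1. For each α < 1 the property fails for the harmonizable fractional stable field, whose best constant for n observations is of order $n^{1-1/\alpha}$. In the same range, a linear fractional stable field with locally integrable kernel is determined by its increments on any open set. For α ≥ 1 we deduce a criterion for jointly continuous local times and the optimal universal growth rate of their moments.

## 1. Introduction

Local nondeterminism was introduced by Berman [5] as a substitute for independent increments in the study of Gaussian local times. Its strongest form goes back to Pitt [16] and Cuzick and DuPreez [8]: the error in predicting the field at one point has a lower bound that does not depend on the number of observations. For a symmetric α-stable field X on $\mathbb R^N$ of index H, with scale parameter $\|\cdot\|_\alpha$, the corresponding inequality is

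$$
\Big\|X(t)-\sum_{j=1}^n u_jX(t_j)\Big\|_\alpha\ \ge\ c\min_{0\le j\le n}|t-t_j|^H,\qquad t_0=0. \tag{1.1}
$$

The field is called *strongly locally nondeterministic* if one constant c > 0 serves for all n, all points and all coefficients. This uniformity is what gives access to tails and moduli of continuity of local times; see [20, 21].

In the Gaussian case, isotropy, self-similarity and stationary increments with H < 1 single out fractional Brownian motion, for which (1.1) is Pitt's theorem. For α < 2 the same symmetries admit a great variety of fields [18, 19], and local nondeterminism has been established one family at a time. Nolan [15] developed the stable theory and treated harmonizable fields with α ≥ 1. Kôno and Shieh [13] studied fractional stable motions in part of the parameter range. Sheets, whose kernels are products of one-parameter kernels, are considered in [2, 9]. Xiao [22] obtained a uniform constant for harmonizable-type fields with α ≥ 1. Ayache and Xiao [3] reached harmonizable fields with α < 1, with a constant that depends on n.

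To our knowledge, two questions have remained open. Is the constant uniform for the harmonizable field when α < 1? And when α ≥ 1, is it uniform for the linear fractional stable field, or even for every field with these symmetries? We answer the first question negatively and the second affirmatively. The positive result needs no integral representation of the field. We average a single Hahn–Banach functional over the similarity group and obtain the test functions that yield (1.1). The negative result comes with the exact decay rate of the constant. We also show that the linear fractional field is completely deterministic if $N/(N+H)<\alpha<1$. We do not decide what happens to this particular field when $\alpha\le N/(N+H)$.

As an application, we consider $\mathbb R^d$-valued fields with independent components and α ≥ 1. Their local times are jointly continuous precisely when N > Hd. A volume estimate from convex geometry then gives moment bounds whose growth rate cannot be improved within the class.

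Notation and the two basic examples are collected in Section 2. Section 3 proves strong local nondeterminism for α ≥ 1, and Section 4 contains the results for α < 1. Examples and local times are the subject of Section 5.

## 2. Preliminaries

Let $0<\alpha\le2$. If $Y_1,\dots,Y_n$ are jointly symmetric α-stable (SαS), then

$$\mathbb E\exp\Big(i\sum u_jY_j\Big)=\exp\Big(-\Big\|\sum u_jY_j\Big\|_\alpha^\alpha\Big),$$

where $\|\sum u_jY_j\|_\alpha$ is the $L^\alpha$-(quasi)norm of $\sum u_jf_j$ for suitable functions $f_j$. In particular, $\|\cdot\|_\alpha$ is a norm if α ≥ 1. Background on stable fields can be found in [18].

We write $|T|$ for Lebesgue measure and $\check\theta(t)=\int\theta(\xi)e^{i\langle\xi,t\rangle}d\xi$. Constants c and C may depend on the field and its parameters, but they depend on n only where a subscript says so.

**Definition 2.1.** Let H > 0. A real SαS field $X=(X(t))_{t\in\mathbb R^N}$ with X(0) = 0 is *isotropic H-sssi* if

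$$(X(b+aRt)-X(b))_t\overset{d}{=}(a^HX(t))_t$$

for all $a>0$, $b\in\mathbb R^N$ and $R\in SO(N)$. It is *linear* if $X(t)=\sum_i t_iX(e_i)$ a.s. for every t.

For N = 1 isotropy is no restriction, as reflections are not included. A nonzero linear field has H = 1.

Let $\mathcal M$ be the space of finitely supported real signed measures on $\mathbb R^N$ with total mass zero. For $\mu=\sum u_j\delta_{t_j}\in\mathcal M$ put $\mu(f)=\sum u_jf(t_j)$ and $\|\mu\|=\|\sum u_jX(t_j)\|_\alpha$. If $g(t)=b+aRt$, the image measure $g\mu$ satisfies

$$\|g\mu\|=a^H\|\mu\|. \tag{2.1}$$

Hence $\|\delta_t-\delta_s\|=\kappa|t-s|^H$ for a constant κ, and X is continuous in probability.

**Definition 2.2.** For $n\in\mathbb N$ set

$$\gamma_n(X)=\inf\Big\{\Big\|\delta_0-\sum_{j=1}^nu_j\delta_{t_j}\Big\|:\ \sum_{j=1}^n u_j=1,\ |t_j|\ge1\text{ for all }j\Big\},$$

and let $\gamma_\infty(X)$ be the limit of this nonincreasing sequence.

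**Remark 2.3.** The best constant in (1.1) for n points lies between $\gamma_{n+1}$ and $\gamma_n$, even if the points are confined to a nonempty open set I. For the lower bound, add the term $(1-\sum u_j)X(0)=0$ and use (2.1). For the upper bound, shrink an almost optimal configuration and move it to a point of $I\setminus\{0\}$. Thus X is strongly locally nondeterministic, locally or globally, if and only if $\gamma_\infty(X)>0$.

For 0 < H < 1, two isotropic H-sssi fields will receive special attention. The *harmonizable fractional stable field* Z is specified by

$$\|\mu\|^\alpha=\int_{\mathbb R^N}\Big|\sum u_je^{i\langle t_j,\xi\rangle}\Big|^\alpha|\xi|^{-\alpha H-N}d\xi. \tag{2.2}$$

The *linear fractional stable field* is

$$W(t)=\int_{\mathbb R^N}k_t(x)\,M(dx),\qquad k_t(x)=|t-x|^\beta-|x|^\beta,\qquad \beta=H-N/\alpha, \tag{2.3}$$

where M is an SαS random measure with Lebesgue control measure. If β = 0, the powers are replaced by logarithms. For W we have $\|\mu\|=\|\sum u_jk_{t_j}\|_{L^\alpha}$.

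## 3. Strong local nondeterminism for α ≥ 1

The main result of this section shows that the symmetries of the field suffice.

**Theorem 3.1.** *Let $1\le\alpha\le2$. Every isotropic H-sssi SαS field on $\mathbb R^N$ that is not linear is strongly locally nondeterministic.*

The proof is by duality. For $f:\mathbb R^N\to\mathbb C$, let $[f]\in[0,\infty]$ be the least constant such that

$$|\mu(f)|\le[f]\,\|\mu\|\qquad\text{for all }\mu\in\mathcal M.$$

The following properties hold for every $\alpha\in(0,2]$ and are immediate from the definition and (2.1).

1. $[\bar f]=[f]$, and $[f\circ g]=a^H[f]$ for $g(t)=b+aRt$.
2. If $[f]<\infty$, then $|f(t)-f(s)|\le\kappa[f]|t-s|^H$.
3. If $f=\int f_\omega\,m(d\omega)$, with absolute convergence at every point, then $[f]\le\int[f_\omega]\,|m|(d\omega)$. In particular, $[f*\psi]\le\|\psi\|_{L^1}[f]$ for Schwartz functions ψ.

**Lemma 3.2.** *Let X be an isotropic H-sssi SαS field, $0<\alpha\le2$. Suppose that $[f_0]<\infty$ for some real function $f_0$ that is not affine. Then $[\varphi]<\infty$ for every Schwartz function φ, and $\gamma_\infty(X)>0$.*

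*Proof.* Put $\Omega=\mathbb R^N\setminus\{0\}$ if N ≥ 2, and $\Omega=(0,\infty)$ if N = 1.

We first localize the spectrum of $f_0$. Property 2 forces H ≤ 1, since $f_0$ is not constant. So $f_0$ is continuous with at most linear growth. Not being affine, it is not a polynomial, and its Fourier transform is not supported in {0}. As $f_0$ is real, this support is symmetric and therefore meets Ω. Convolving with a suitable Schwartz function and then translating, we obtain $f_1$ with

$$[f_1]<\infty,\qquad f_1(0)\ne0,\qquad f_1(t)=\langle S,e^{i\langle\cdot,t\rangle}\rangle,$$

where S is a distribution with compact support in Ω.

Next we smooth S. Choose $w\in C_c^\infty(0,\infty)$ with $\int w=1$, let dR be the Haar probability measure on SO(N), and define

$$f_2(t)=\int_0^\infty\!\!\int_{SO(N)}w(a)f_1(aRt)\,dR\,da.$$

Then $[f_2]<\infty$ and $f_2(0)=f_1(0)\neq0$. For $\eta\in\Omega$, polar coordinates give

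$$\int_0^\infty\!\!\int_{SO(N)}w(a)e^{i\langle\eta,aRt\rangle}dR\,da=\int_\Omega K(\eta,\xi)e^{i\langle\xi,t\rangle}d\xi,\qquad K(\eta,\xi)=\frac{w(|\xi|/|\eta|)}{\omega_N|\eta|\,|\xi|^{N-1}}.$$

Here $\omega_N$ is the area of the unit sphere if N ≥ 2, and $\omega_1=1$. The kernel K is smooth on Ω × Ω. When η stays in a compact subset of Ω, it vanishes for ξ outside another such subset. Consequently

$$f_2=\check m,\qquad m(\xi)=\langle S,K(\cdot,\xi)\rangle,\qquad m\in C_c^\infty(\Omega).$$

On Ω the function m depends only on |ξ|, and it does not vanish identically. After a dilation of $f_2$, there is q > 1 such that m has no zero on $A=\{\xi\in\Omega:q^{-1}\le|\xi|\le q\}$.

If χ is smooth and supported in A, then $\check\chi=(2\pi)^{-N}f_2*(\chi/m)^\vee$. Property 3 gives

$$[\check\chi]\le C\|(\chi/m)^\vee\|_{L^1}\le C\|\chi\|_{C^{N+1}}. \tag{3.1}$$

For N = 1, complex conjugation extends this to χ supported in −A. So in every dimension, $[\check\chi]\le C\|\chi\|_{C^{N+1}}$ for smooth χ supported in the annulus $\{q^{-1}\le|\xi|\le q\}$.

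Take a smooth ζ supported in this annulus with $\sum_{k\in\mathbb Z}\zeta(q^{-k}\xi)=1$ for ξ ≠ 0. A Schwartz function $\varphi=\check\theta$ has the absolutely convergent expansion

$$\varphi(t)=\sum_{k\in\mathbb Z}\check\chi_k(q^kt),\qquad \chi_k(\xi)=q^{kN}\zeta(\xi)\theta(q^k\xi).$$

The norm $\|\chi_k\|_{C^{N+1}}$ is at most $Cq^{kN}$ for k ≤ 0 and at most $Cq^{-2k}$ for k ≥ 0. Hence

$$[\varphi]\le C\sum_{k\in\mathbb Z}q^{kH}\|\chi_k\|_{C^{N+1}}<\infty.$$

Finally, let φ be smooth with φ(0) = 1 and support in the open unit ball. Every measure μ in Definition 2.2 has μ(φ) = 1. Therefore $\gamma_\infty(X)\ge1/[\varphi]>0$. ∎

*Proof of Theorem 3.1.* An additive field that is continuous in probability is linear. So there are $v,v'\in\mathbb R^N$ for which $\mu_0=\delta_{v+v'}-\delta_v-\delta_{v'}+\delta_0$ satisfies $\|\mu_0\|>0$. Since α ≥ 1, $\|\cdot\|$ is a seminorm on $\mathcal M$. The Hahn–Banach theorem provides a linear functional ℓ with $|\ell(\mu)|\le\|\mu\|$ and $\ell(\mu_0)\ne0$.

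Put $f_0(t)=\ell(\delta_t-\delta_0)$. Then $\mu(f_0)=\ell(\mu)$ on $\mathcal M$. Thus $[f_0]\le1$, and $f_0$ is not affine because $\mu_0(f_0)\neq0$. Now apply Lemma 3.2. ∎

**Remark 3.3 (Test functions [21, 22]).** Testing against a bump function is the established route to (1.1). In earlier work the bound on [φ] is read off from a spectral density, whereas here it follows from invariance. The annular decomposition in Lemma 3.2 is the argument behind Meyer's minimality theorem for Besov spaces; see [10]. The additional point is that group averaging produces a first Schwartz function from an arbitrary functional.

**Remark 3.4 (Fields with a finite mean).** Stability entered only through the seminorm and (2.1). The proof therefore also applies to $\mu\mapsto\mathbb E|\sum u_jX(t_j)|$. Every nonlinear integrable field with the invariance of Definition 2.1 satisfies (1.1) in $L^1$, with a constant independent of n.

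## 4. Determinism for α < 1

Below α = 1 the Hahn–Banach theorem is unavailable, and the conclusion of Theorem 3.1 fails as well. For the harmonizable field the failure can be measured exactly.

**Theorem 4.1.** *Let $0<\alpha<1$, $0<H<1$ and N ≥ 1. There are constants $0<c\le C<\infty$ such that*

$$c\,n^{1-1/\alpha}\le\gamma_n(Z)\le C\,n^{1-1/\alpha},\qquad n\in\mathbb N.$$

*In particular, Z is not strongly locally nondeterministic.*

For the lower bound we need an inequality of Nikolskii type. Its proof uses the averaging argument for shift invariant spaces found in Borwein and Erdélyi [6].

**Lemma 4.2.** *Let $0<\alpha<1$ and $w(\xi)=(1+|\xi|)^{-H-N/\alpha}$. If P is a linear combination of m functions of the form $e^{i\langle t,\cdot\rangle}$, $t\in\mathbb R^N$, then*

$$\|Pw\|_{L^\infty}^\alpha\le Cm\int|Pw|^\alpha d\xi,$$

*where C does not depend on m or the frequencies.*

*Proof.* Let E be the span of these exponentials, let $Q=[0,1]^N$, and let $(h_i)$ be an orthonormal basis of E in $L^2(Q)$. Since $\int_Q\sum|h_i|^2\le m$, some $\eta\in Q$ has $\sum|h_i(\eta)|^2\le m$. By the Cauchy–Schwarz inequality, $|P(\eta)|^2\le m\int_Q|P|^2$ for all $P\in E$.

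The space E is translation invariant, so $|P(\xi)|^2\le m\int_{\xi-\eta+Q}|P|^2$ for every ξ. On $\xi-\eta+Q$ the weight w is comparable to w(ξ). Thus

$$\|Pw\|_{L^\infty}^2\le Cm\int|Pw|^2\le Cm\,\|Pw\|_{L^\infty}^{2-\alpha}\int|Pw|^\alpha.$$

As Pw is bounded, the claim follows. ∎

*Proof of Theorem 4.1.* Let μ be as in Definition 2.2 and put $P(\xi)=1-\sum_{j=1}^n u_je^{i\langle t_j,\xi\rangle}$. By (2.2), $I:=\int|Pw|^\alpha\le\|\mu\|^\alpha$. Choose a smooth $\varphi=\check\theta$ with φ(0) = 1 and support in the open unit ball. Then $|\theta|\le Cw$, and Lemma 4.2 yields

$$1=\mu(\varphi)=\int P\theta\,d\xi\le C\|Pw\|_{L^\infty}^{1-\alpha}I\le C(n+1)^{1/\alpha-1}I^{1/\alpha}.$$

This is the lower bound.

For the upper bound, fix an integer k with $2k\alpha>1$ and consider the Jackson kernels

$$J_m(x)=\Big(\frac{\sin(mx/2)}{\sin(x/2)}\Big)^{2k}.$$

They satisfy $J_m(x)\le\min(m,\pi/|x|)^{2k}$ for $|x|\le\pi$, and $J_m(x)\ge cm^{2k}$ for $|x|\le1/m$. It follows that $\int_{-\pi}^\pi J_m^\alpha\le Cm^{2k\alpha-1}$. Moreover, the mean $A_m$ of $(1-\cos x)J_m(x-\pi)$ over a period is at least $cm^{2k-1}$. Define

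$$p(x)=A_m^{-1}(1-\cos x)J_m(x-\pi)=\sum_{|j|\le km}p_je^{ijx}.$$

This polynomial is real and even, so its coefficients are real. Also $p_0=1$ and $\sum p_j=p(0)=0$. Hence $\mu=\sum p_j\delta_{je_1}$ is admissible in the definition of $\gamma_{2km}$.

Integrating out $\xi_2,\dots,\xi_N$ in (2.2) and using periodicity, we obtain

$$\|\mu\|^\alpha=C\int_{\mathbb R}|p(x)|^\alpha|x|^{-\alpha H-1}dx\le C\int_{-\pi}^{\pi}|p(x)|^\alpha|x|^{-\alpha H-1}dx.$$

For $|x|\le\pi/2$ we have $p(x)\le CA_m^{-1}x^2$, and elsewhere in $[-\pi,\pi]$ the weight is bounded. Therefore

$$\|\mu\|^\alpha\le CA_m^{-\alpha}\big(1+m^{2k\alpha-1}\big)\le Cm^{\alpha-1}.$$

Since $\gamma_n$ is nonincreasing, the upper bound holds for all n. ∎

Theorems 3.1 and 4.1 together identify the threshold.

**Corollary 4.3.** *Fix N ≥ 1, 0 < H < 1 and $0<\alpha\le2$. All nonzero isotropic H-sssi SαS fields on $\mathbb R^N$ are strongly locally nondeterministic if and only if α ≥ 1. The same equivalence holds for the single field Z.*

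For moving averages, observations from an arbitrarily small region can suffice to recover the whole field. The hypothesis in the next theorem says that α < 1 and that the kernel is locally integrable.

**Theorem 4.4.** *Let 0 < H < 1 and $N/(N+H)<\alpha<1$, and let $U\subset\mathbb R^N$ be open and nonempty. Every increment $W(t)-W(t')$ is a limit, in $\|\cdot\|_\alpha$ and hence in probability, of linear combinations of increments $W(y)-W(y')$ with $y,y'\in U$. In particular, $\gamma_\infty(W)=0$.*

The proof rests on the fact that an approximate point mass is small in $L^\alpha$ when α < 1. This mechanism is familiar from the theory of non-locally convex Hardy classes [1]. We combine it with a version of M. Riesz's uniqueness theorem [17], whose short proof we include.

**Lemma 4.5.** *Let $\lambda>N$, and let v be a measurable function on $\{|z|\ge1\}$ with $\int_{|z|\ge1}|v(z)||z|^{-\lambda-1}dz<\infty$. If*

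$$\int_{|z|\ge1}v(z)\big(|z-y|^{-\lambda}-|z|^{-\lambda}\big)dz=0\qquad\text{for all }|y|<1,$$

*then v = 0 a.e.*

*Proof.* Differentiation at y = 0 shows that v is orthogonal to every derivative of $|z|^{-\lambda}$ of positive order. For a multi-index ν and an integer m ≥ 0, put $F_{\nu,m}(z)=z^\nu|z|^{-\lambda-2|\nu|-2m}$. We claim that $F_{\nu,m}$ is a linear combination of derivatives of $|z|^{-\lambda}$ of order $|\nu|+2m$.

For ν = 0 this follows from $\Delta|z|^{-p}=p(p+2-N)|z|^{-p-2}$. The general case follows by induction on |ν| from

$$\partial_iF_{\nu,m}=\nu_iF_{\nu-e_i,m+1}-(\lambda+2|\nu|+2m)F_{\nu+e_i,m}.$$

Thus v is orthogonal to $F_{\nu+e_1,0}(z)=(z/|z|^2)^\nu z_1|z|^{-\lambda-2}$ for all ν. Under the inversion $z\mapsto z/|z|^2$, the finite signed measure $v(z)z_1|z|^{-\lambda-2}dz$ becomes a measure on the closed unit ball whose moments all vanish. It is therefore zero. ∎

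*Proof of Theorem 4.4.* By (2.1) we may take U to be the open unit ball. Let $\mathcal V$ be the closure in $L^\alpha(\mathbb R^N)$ of the span of $\{k_y:|y|<1\}$. We must show that $k_t\in\mathcal V$ for all t.

Write $2s=N+\beta$ and $\lambda=N+2s$. The hypotheses give $0<2s<H$ and $N(1/\alpha-1)=H-2s$. So we can choose ρ with

$$N(1/\alpha-1)<\rho<1-2s.$$

Let $B=L^1((1+|x|)^\rho dx)$. By the first inequality and Hölder's inequality, B embeds continuously in $L^\alpha$. Hence $\mathcal V\cap B$ is a closed subspace of B. By the second inequality and scaling,

$$\|k_y\|_B\le C|y|^{2s}(1+|y|)^\rho. \tag{4.1}$$

Since $k_y-k_{y'}=k_{y-y'}(\cdot-y')$, the map $y\mapsto k_y$ is continuous into B. The Bochner integral $\mathcal K\sigma=\int k_z\,\sigma(z)\,dz$ thus exists in B whenever $|\sigma(z)|\le C(1+|z|)^{-\lambda-1}$. It belongs to $\mathcal V$ if σ vanishes outside U.

We use the following standard facts on Riesz potentials [14]. For $g\in C_c^\infty(\mathbb R^N)$, the function $\sigma=(-\Delta)^sg$ is bounded and integrable with integral zero. There are constants $c_1,c_2>0$ such that

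$$|\cdot|^{2s-N}*\sigma=c_1g,\qquad \sigma(z)=-c_2\int g(x)|z-x|^{-\lambda}dx\quad\text{for }z\notin\operatorname{supp}g.$$

If in addition $\int g=0$, then $\sigma(z)=O(|z|^{-\lambda-1})$ and $\mathcal K\sigma=c_1g$.

Fix $|y|<1$ and $\eta\in C_c^\infty$ with $\int\eta=1$. Put

$$g_\varepsilon(x)=\varepsilon^{-N}\big(\eta((x-y)/\varepsilon)-\eta(x/\varepsilon)\big),\qquad \sigma_\varepsilon=(-\Delta)^sg_\varepsilon.$$

Then

$$c_1g_\varepsilon=\mathcal K(\sigma_\varepsilon1_U)+\mathcal K(\sigma_\varepsilon1_{U^c}). \tag{4.2}$$

The left side tends to zero in $L^\alpha$, because $\int|g_\varepsilon|^\alpha\le C\varepsilon^{N(1-\alpha)}$. The first term on the right lies in $\mathcal V$. Furthermore, $\sigma_\varepsilon1_{U^c}$ converges pointwise to $-c_2\tau_y$, where

$$\tau_y(z)=\big(|z-y|^{-\lambda}-|z|^{-\lambda}\big)1_{\{|z|\ge1\}}.$$

For small ε it is dominated by $C_y|z|^{-\lambda-1}$. So the last term in (4.2) converges in B, and we conclude that $\mathcal K\tau_y\in\mathcal V\cap B$.

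Now let $h\in B^*$ annihilate $\mathcal V\cap B$, and set $v(z)=h(k_z)$. This continuous function vanishes on U, and $\int v\tau_y=h(\mathcal K\tau_y)=0$ for all $|y|<1$. By (4.1) and ρ < 1, Lemma 4.5 applies, so v vanishes identically. The Hahn–Banach theorem in B now gives $k_t\in\mathcal V\cap B$ for every t.

The last assertion follows by taking $U=\{|y|>1\}$, t = 0 and $t'\in U$. ∎

**Remark 4.6 (Constants depending on n [3]).** Theorem 4.1 replaces the constant of Ayache and Xiao by one of the correct order, and shows that its dependence on n cannot be removed. Our examples use observations on all sides of t. They make no claim about one-sided prediction when N = 1.

**Example 4.7.** Some moving averages with α < 1 remain strongly locally nondeterministic. Let N = 1 and $1/2<\alpha<1$, and use the kernel $(t-x)^{-1}+x^{-1}$ in place of $k_t$. This gives an H-sssi process with $H=1/\alpha-1$.

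For $\mu=\sum u_j\delta_{t_j}\in\mathcal M$, the function $F(z)=\sum u_j(t_j-z)^{-1}$ is $O(|z|^{-2})$ at infinity. It belongs to the Hardy space $H^\alpha$ of the upper half-plane. Hence

$$\Big|\sum\frac{u_j}{1+t_j^2}\Big|=|\operatorname{Im}F(i)|\le C\|F\|_{L^\alpha(\mathbb R)}=C\|\mu\|,$$

and Lemma 3.2 applies with $f_0(t)=(1+t^2)^{-1}$.

## 5. Applications

### 5.1. Moving averages and other self-similar fields

Theorem 3.1 applies to a model as soon as its symmetries have been checked.

**Corollary 5.1.** *Let $1\le\alpha\le2$ and 0 < H < 1. The field W is strongly locally nondeterministic for every N. If $\beta=H-1/\alpha\ne0$, so is each linear fractional stable motion with kernel*

$$a\big((t-x)_+^\beta-(-x)_+^\beta\big)+b\big((t-x)_-^\beta-(-x)_-^\beta\big),\qquad (a,b)\ne(0,0).$$

This includes the range $H<N/\alpha$, where the kernel is singular and, for α < 2, the paths are unbounded on every open set. For α ≥ 1 the theorem also covers self-similar mixed moving averages with stationary increments [19], local time fractional stable motions [7] and random-time isotropic fields [12].

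### 5.2. Local times

Let X be a nonlinear isotropic H-sssi SαS field with $1\le\alpha\le2$, taken in a measurable version. Let $\mathbf X=(X_1,\dots,X_d)$ consist of independent copies. A *jointly continuous local time* is a field L(x,T), indexed by $x\in\mathbb R^d$ and compact boxes T, that is continuous in x and in the corners of T and satisfies

$$\int_Tf(\mathbf X(t))\,dt=\int_{\mathbb R^d}f(x)L(x,T)\,dx$$

for all Borel f ≥ 0. Put

$$\vartheta=d\Big(\frac HN+\frac1\alpha-\frac12\Big).$$

**Theorem 5.2.**

1. *The field $\mathbf X$ has a jointly continuous local time if and only if N > Hd.*
2. *In that case, for all n, x and T,*
$$\mathbb E L(x,T)^n\le C^n(n!)^\vartheta|T|^{n(1-Hd/N)}. \tag{5.1}$$
3. *For all $1\le\alpha\le2$ and 0 < H < 1 with N > Hd, there is a field X for which $\mathbb EL(0,[0,1]^N)^n\ge c^n(n!)^\vartheta$ for all n.*

We follow the Fourier method of [5, 11, 16]. The exponent ϑ comes from the next lemma, which is an identity when α = 2.

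**Lemma 5.3.** *Let $Y_1,\dots,Y_n$ be jointly SαS with $1\le\alpha\le2$. Let $D_j>0$ be the $\|\cdot\|_\alpha$-distance from $Y_j$ to the span of $Y_1,\dots,Y_{j-1}$. Then*

$$\int_{\mathbb R^n}\exp\Big(-\Big\|\sum u_jY_j\Big\|_\alpha^\alpha\Big)du\le\big(2\Gamma(1+1/\alpha)\big)^n\,n^{n(1/\alpha-1/2)}\prod_{j=1}^nD_j^{-1}.$$

*Proof.* The integral equals $\Gamma(1+n/\alpha)|K|$, where K is the unit ball of the norm $u\mapsto\|\sum u_jY_j\|_\alpha$. Let $\mathcal E$ be the ellipsoid of maximal volume in K, and let $B_\alpha^n$ be the unit ball of $\ell_\alpha^n$.

Ball's theorem [4] states that, for $1\le p<\infty$, the ratio $|K|/|\mathcal E|$ among n-dimensional subspaces of $L^p$ is largest for $\ell_p^n$. The maximal ellipsoid in $B_\alpha^n$ is the Euclidean ball of radius $n^{1/2-1/\alpha}$. Therefore

$$|K|\le n^{n(1/\alpha-1/2)}\,|B_\alpha^n|\,\frac{|\mathcal E|}{|B_2^n|}.$$

The Euclidean norm with unit ball $\mathcal E$ dominates the norm of K. Its successive Gram–Schmidt distances are thus at least $D_j$, whence $|\mathcal E|\le|B_2^n|\prod D_j^{-1}$. It remains to insert $|B_\alpha^n|=(2\Gamma(1+1/\alpha))^n/\Gamma(1+n/\alpha)$. ∎

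*Proof of Theorem 5.2.* Suppose first that N > Hd. For distinct points $t_0=0,t_1,\dots,t_n$, define

$$\rho_j=\min_{0\le i<j}|t_j-t_i|,\qquad r_j=\min_{0\le i\le n,\ i\ne j}|t_j-t_i|.$$

For $u_1,\dots,u_n\in\mathbb R^d$, write $S_l=\|\sum_ju_j^lX(t_j)\|_\alpha$ and $\Phi(t,u)=\exp(-\sum_{l=1}^dS_l^\alpha)$. Theorem 3.1 and Lemma 5.3 give

$$\int\Phi(t,u)\,du\le C^n(n!)^{d(1/\alpha-1/2)}\prod_{j=1}^n\rho_j^{-Hd},\qquad |u_j^l|\le Cr_j^{-H}S_l. \tag{5.2}$$

If F consists of j points, the set $\{t:\operatorname{dist}(t,F)<r\}$ has measure at most $Cjr^N$. Integrating over levels, we get, for $0<p<N$,

$$\int_T\operatorname{dist}(t,F)^{-p}dt\le C_p\,j^{p/N}|T|^{1-p/N}. \tag{5.3}$$

Successive integration over $t_n,\dots,t_1$ now yields, for bounded Borel sets T,

$$\int_{T^n}\!\int\Phi(t,u)\,du\,dt\le C^n(n!)^\vartheta|T|^{n(1-Hd/N)}. \tag{5.4}$$

Let $\phi_\varepsilon$ be the centred Gaussian density on $\mathbb R^d$ with covariance $\varepsilon I$, and put

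$$L_\varepsilon(x,T)=\int_T\phi_\varepsilon(\mathbf X(t)-x)\,dt=\frac1{(2\pi)^d}\int_T\!\int e^{i\langle u,\mathbf X(t)-x\rangle-\varepsilon|u|^2/2}du\,dt.$$

Expand the even moments of $L_\varepsilon-L_{\varepsilon'}$ and use (5.4) with dominated convergence. This shows that $L_\varepsilon(x,T)$ converges in every $L^n(\mathbb P)$, uniformly in x. The limit L(x,T) satisfies (5.1).

To obtain continuity, choose $\delta\in(0,1)$ with $H(d+2\delta)<N$. For even n,

$$\mathbb E\big(L(x,T)-L(y,T)\big)^n\le C_n|x-y|^{n\delta}\int_{T^n}\!\int\prod_j|u_j|^\delta\,\Phi(t,u)\,du\,dt.$$

The second bound in (5.2) gives $\prod|u_j|^\delta\,\Phi\le C_n\Phi^{1/2}\prod r_j^{-H\delta}$, and $\int\Phi^{1/2}du=2^{nd/\alpha}\int\Phi\,du$.

At the cost of a factor n!, we may order the points so that, among $t_j,\dots,t_n$, the point $t_j$ is closest to $\{t_0,\dots,t_{j-1}\}$. Then $r_j\ge\min(\rho_j,\rho_{j+1})$ for j < n, and $r_n=\rho_n$. So $\prod r_j^{-H\delta}$ is bounded by a sum of at most $2^n$ products $\prod\rho_j^{-H\delta m_j}$, with $m_j\in\{0,1,2\}$ and $\sum m_j=n$. By (5.2) and (5.3),

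$$\mathbb E\big(L(x,T)-L(y,T)\big)^n\le C_n|x-y|^{n\delta}|T|^{n(1-H(d+\delta)/N)}. \tag{5.5}$$

The limit L is additive in T. If the corners of a box move by at most h within a bounded region, the box changes by a set of measure O(h). Hence (5.1), (5.5) and Kolmogorov's criterion give a version that is continuous in x and in the corners of T. For $f\in C_c(\mathbb R^d)$, the integral $\int f(x)L_\varepsilon(x,T)dx$ converges almost surely to $\int_Tf(\mathbf X(t))dt$, and in $L^2$ to $\int f(x)L(x,T)dx$. Taking countable dense families of functions and boxes shows that L is a local time.

Conversely, suppose that a jointly continuous local time exists and that $N\le Hd$. It is the pointwise limit of $L_\varepsilon$, so self-similarity gives

$$L(0,[-r,r]^N)\overset d=r^{N-Hd}L(0,[-1,1]^N).$$

The left side tends to zero as r → 0, which forces $L(0,[-1,1]^N)=0$ a.s. By stationarity of increments, $L(\mathbf X(t),[0,1]^N)=0$ a.s. for each $t\in[0,1]^N$. But the occupation formula shows that this quantity is positive for a.e. $t\in[0,1]^N$. This contradiction completes parts 1 and 2.

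For part 3, take $X=A^{1/2}G$. Here G is a fractional Brownian field of index H, and A is independent of G with $\mathbb Ee^{-uA}=e^{-u^{\alpha/2}}$; for α = 2 this means A = 1. The field X is isotropic H-sssi and SαS. With $T=[0,1]^N$, we have $L(0,T)=L_{\mathbf G}(0,T)\prod_{l=1}^dA_l^{-1/2}$, and

$$\mathbb EA^{-n/2}=\frac{\Gamma(1+n/\alpha)}{\Gamma(1+n/2)}\ge c^n(n!)^{1/\alpha-1/2}.$$

The moment $\mathbb EL_{\mathbf G}(0,T)^n$ is the integral over $T^n$ of the density of $(\mathbf G(t_1),\dots,\mathbf G(t_n))$ at zero. The successive conditional variances are at most $C\rho_j^{2H}$, so this density is at least $c^n\prod\rho_j^{-Hd}$.

For independent uniform points in T, we have $\mathbb P(\rho_j>r)\le(1-cr^N)^{j-1}$ when $r\le\sqrt N$. Hence $\mathbb E\rho_j\le Cj^{-1/N}$. Jensen's inequality gives

$$\int_{T^n}\prod_j\rho_j^{-Hd}dt\ge\exp\Big(-Hd\sum_j\log\mathbb E\rho_j\Big)\ge c^n(n!)^{Hd/N}.$$

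Multiplying the estimates proves part 3. ∎

**Corollary 5.4.** *If N > Hd, there is a constant C such that, for every $t\in\mathbb R^N$,*

$$\limsup_{r\downarrow0}\frac{L\big(\mathbf X(t),\,t+[-r,r]^N\big)}{r^{N-Hd}(\log\log(1/r))^\vartheta}\le C\qquad\text{a.s.}$$

*Proof.* The numerator has the law of $L(0,[-r,r]^N)$. By (5.1) and Markov's inequality with an optimized n, it exceeds $yr^{N-Hd}$ with probability at most $C\exp(-cy^{1/\vartheta})$. Apply the Borel–Cantelli lemma along $r=2^{-k}$ and use monotonicity in r. ∎

**Remark 5.5 (The Gaussian exponent [20]).** For α = 2 we have $\vartheta=Hd/N$, the known exponent for fractional Brownian fields. Part 3 of Theorem 5.2 shows that the additional term $d(1/\alpha-1/2)$ is necessary in a bound for the whole class. An individual field may admit a smaller exponent.
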